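\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{probl}[thm]{Problem}
\DeclareMathOperator{\supp}{supp}
\newcommand{\TT}{\mathcal T}
\newcommand{\SM}{\mathcal S}

\title[Parabolic quotients as abstract pircons]{Kazhdan--Lusztig polynomials of parabolic quotients as abstract pircons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for simply laced Coxeter groups whose Coxeter graph has no triangles (e.g., the Weyl groups of types $A$, $D$, $E$), the parabolic Kazhdan--Lusztig polynomials of a lower interval $[e,w]^H$ depend only on $[e,w]^H$ as an abstract poset. No other irreducible Coxeter group of rank at least three can be added to this class. For the same groups, we determine which intervals $[e,w]^H$ are dircons.
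\end{abstract}

\maketitle

\section{Introduction}

The Kazhdan--Lusztig polynomials of a Coxeter group $W$ (see \cite{KL}) and their parabolic versions (see \cite{Deo87}) are defined through the group structure, and it is an old question how much of them is determined by Bruhat order alone. The ordinary polynomials are combinatorial invariants of lower intervals by \cite{BCM1}, and a proof for arbitrary intervals has recently been announced in \cite{OAI}. The parabolic polynomials are indexed by pairs of elements of a quotient $W^H$. For Hermitian symmetric pairs they depend only on the poset $[u,v]^H=[u,v]\cap W^H$ (see \cite{Bre}), but an example of Mongelli in type $F_4$ shows that this fails in general (see \cite{Mtrans}). Accordingly, the known theorems on general quotients assume an isomorphism of the \emph{full} intervals of $W$, compatible with $W^H$. Marietti \cite{Mtrans,M} proves such a theorem for lower intervals. Barkley and Gaetz \cite{BG} weaken the compatibility condition and reduce the case of arbitrary intervals to the ordinary one.

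Pircons are a natural setting in which to ask whether the full interval is needed. In \cite{Mpirc}, Marietti defines $R$-polynomials by means of special partial matchings and shows that they do not depend on any choice as long as the matchings are taken from a pircon system. He also proves that, if $W$ is simply laced, then the parabolic $R$-polynomials come from a pircon system on $W^H$. This system is built from special matchings of the full intervals $[e,w]$, so it is not defined in terms of the pircon. He asks when all special partial matchings of $[e,w]^H$ form a system, that is, when $[e,w]^H$ is a dircon.

In this work, we remove the full interval from the picture, and we find for which groups this can be done. Let $\TT$ be the class of simply laced Coxeter groups whose Coxeter graph has no triangles. It contains all simply laced finite Weyl groups, and all simply laced irreducible affine Weyl groups except $\widetilde A_2$. We prove the following.
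\begin{itemize}
\item If $W\in\TT$, then Marietti's system is contained in a pircon system that depends only on the poset $W^H$ (Theorem~\ref{main}). Consequently, every poset isomorphism $[e,w]^H\to[e,w']^{H'}$, for groups in $\TT$, preserves the parabolic Kazhdan--Lusztig polynomials and $R$-polynomials of both types (Corollary~\ref{invariance}).
\item This invariance fails as soon as one adds to $\TT$ any other irreducible Coxeter group of rank at least three (Theorem~\ref{sharp}). It also fails, within $\TT$, for intervals that are not lower (Example~\ref{notlower}).
\item If $W\in\TT$, then $[e,w]^H$ is a dircon if and only if each of its elements of length at least three covers at least two elements. This condition is necessary in every Coxeter group (Theorem~\ref{dircon}).
\end{itemize}

Two of our methods come from the ordinary case: recognizing an element from the elements it covers (see \cite{dC,BCM1}), and comparing a matching with a multiplication that commutes with it (see \cite{BCM1,Mtrans}). The new difficulty is that a quotient has many elements covering only one element, and there the poset gives no local information. We deal with them in Section~\ref{coatoms}. In Section~\ref{graph}, we recover from $[e,w]^H$ the part of the Coxeter graph that matters. This is in the spirit of the work of Coulembier \cite{Cou} and Newton \cite{New} on entire quotients, and of Richmond and Slofstra \cite{RS} on Schubert varieties. The result of \cite{OAI} is not used.

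\section{Notation, definitions and preliminaries}

We refer to \cite{BB} for the basic theory of Coxeter groups.

\subsection{Special partial matchings and pircon systems}
Let $P$ be a graded poset with a minimum, whose principal order ideals $P_{\le w}$ are finite. We write $u\lhd v$ if $v$ covers $u$, and we call the elements of $C(v)=\{u: u\lhd v\}$ the \emph{coatoms} of $v$. We call $v$ \emph{join-irreducible} if $|C(v)|=1$, although $P$ need not be a lattice.

A \emph{quasi special partial matching} of an order ideal of $P$ (see \cite{CM}) is an involution $M$ of that ideal such that
\begin{itemize}
\item for all $u$, either $M(u)\rhd u$ ($u$ is an \emph{ascent} of $M$), or $M(u)\lhd u$ ($u$ is a \emph{descent} of $M$), or $M(u)=u$;
\item if $u\lhd v$ and $M(u)\ne v$, then $M(u)<M(v)$.
\end{itemize}
It is a \emph{special partial matching of $w$} if the ideal is $P_{\le w}$ and $w$ is a descent. The poset $P$ is a \emph{pircon} if each non-minimal element has a special partial matching.

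We use the next lemma constantly. Part (i) is the lifting property (see \cite[Lemma~5.2]{AHH} and \cite[Section~2]{CM}), and the other parts follow from the definition by comparing ranks.

\begin{lem}\label{lift}
Let $M$ be a quasi special partial matching.
\begin{enumerate}
\item[(i)] Suppose that $u\le v$ and $v$ is not an ascent. Then $M(u)\le v$. Moreover, $M(u)\le M(v)$ if $u$ is a descent, and $u\le M(v)$ otherwise.
\item[(ii)] If $u$ is an ascent and $u\lhd v\neq M(u)$, then $v$ is an ascent.
\item[(iii)] If $u$ is an ascent, then $C(M(u))=\{u\}\cup\{M(z): z\lhd u,\ z\text{ an ascent}\}$.
\end{enumerate}
\end{lem}

Thus $M$ restricts to a special partial matching of each descent $v$, and all coatoms of $v$ except $M(v)$ are descents. In particular, minimal descents are join-irreducible.

The following notions are taken from \cite{Mpirc}. Let $M,N$ be special partial matchings of $w$. An orbit $\mathcal O$ of $\langle M,N\rangle$ is either a dihedral interval containing no fixed point of $M$ or $N$, or a chain containing such a point. Let $m(\mathcal O)$ be the rank of $\mathcal O$ in the first case and its cardinality in the second. Then $M$ and $N$ are \emph{strictly coherent} if $m(\mathcal O)$ divides $m(\langle M,N\rangle(w))$ for all orbits $\mathcal O$. Note that
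\begin{itemize}
\item if $MN=NM$ and $M(w)\ne N(w)$, then $M$ and $N$ are strictly coherent;
\item if $M(w)=N(w)$, then $M$ and $N$ are strictly coherent only if $M=N$.
\end{itemize}
Given a set $\SM$ of special partial matchings, $M$ and $N$ are \emph{$\SM$-coherent} if they are joined by a sequence in $\SM$ whose consecutive terms are strictly coherent. The pair $(P,\SM)$ is a \emph{pircon system} if each non-minimal $w\in P$ is a descent of some element of $\SM$, and any two such elements restrict to $\SM$-coherent matchings of $w$. A pircon is a \emph{dircon} if the set of all special partial matchings of its elements makes it a pircon system.

Fix $x\in\{q,-1\}$ and set $\zeta=q-1-x$. A choice of a special partial matching $M_w$ of each non-minimal $w$ defines \emph{$R^x$-polynomials}: $R^x_{w,w}=1$, $R^x_{u,w}=0$ if $u\not\le w$, and, for $u<w$ and $M=M_w$,
\begin{equation}\label{rec}
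R^x_{u,w}=\begin{cases}
R^x_{M(u),M(w)}, & \text{if } M(u)\lhd u,\\
(q-1)R^x_{u,M(w)}+qR^x_{M(u),M(w)}, & \text{if } M(u)\rhd u,\\
\zeta\, R^x_{u,M(w)}, & \text{if } M(u)=u.
\end{cases}
\end{equation}

\begin{thm}[{\cite[Corollary~5.7]{Mpirc}}]\label{unique}
If $(P,\SM)$ is a pircon system, then all choices of the matchings $M_w$ in $\SM$ give the same $R^x$-polynomials.
\end{thm}

\subsection{Coxeter groups}
Let $(W,S)$ be a Coxeter system, with identity $e$, length function $\ell$, descent sets $D_L,D_R$, and Bruhat order $\le$. We write $s\sim t$ if $s,t$ are adjacent in the Coxeter graph, and $\supp(u)$ for the set of generators in a reduced word for $u$. Fix $H\subseteq S$ and let $W^H=\{u\in W: D_R(u)\cap H=\emptyset\}$. This poset is graded by $\ell$, and \emph{coatoms are always taken in $W^H$}. For $J\subseteq S$, the set $[e,w]\cap W_J$ has a maximum (see \cite[Lemma~7]{Hom}). Its projection to $W^H$ is the maximum of $[e,w]^H\cap W_J$.

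We call the generators in $S\setminus H$ \emph{free}. The support of each $u\in W^H\setminus\{e\}$ contains a free generator, and we call $u$ \emph{primary} if it contains exactly one.

For $s\in S$ and $u\in W^H$, let $\lambda_s(u)=su$ if $su\in W^H$, and $\lambda_s(u)=u$ otherwise. This is a quasi special partial matching of $W^H$, and we speak of $s$-ascents and $s$-descents. For $s\in D_L(w)$, its restriction to $[e,w]^H$ is a \emph{left multiplication matching} of $w$.

Let $V$ be the geometric representation, with simple roots $\alpha_s$. Define $f\in V^*$ by $f(\alpha_s)=1$ for $s$ free and $f(\alpha_s)=0$ for $s\in H$, and set $u[s]=f(u^{-1}\alpha_s)$. An element $u\in W^H$ is an $s$-ascent, is fixed by $\lambda_s$, or is an $s$-descent according as $u[s]$ is positive, zero, or negative. If $W$ is simply laced, then
\[
(su)[t]=\begin{cases}-u[s], & \text{if } t=s,\\ u[t]+u[s], & \text{if } t\sim s,\\ u[t], &\text{otherwise.}\end{cases}
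\]

\subsection{Parabolic Kazhdan--Lusztig polynomials}
The parabolic $R$-polynomials $R^{H,x}_{u,w}$ are given by \eqref{rec} with left multiplication matchings. The parabolic Kazhdan--Lusztig polynomials $P^{H,x}_{u,w}$ are determined by $P^{H,x}_{w,w}=1$, the bound $\deg P^{H,x}_{u,w}<\frac12(\ell(w)-\ell(u))$ for $u<w$, and
\[
q^{\ell(w)-\ell(u)}P^{H,x}_{u,w}(q^{-1})=\sum_{z\in[u,w]^H}R^{H,x}_{u,z}(q)\,P^{H,x}_{z,w}(q)
\]
(see \cite{Deo87}). Hence an isomorphism of parabolic intervals preserves one of the two families if and only if it preserves the other.

An \emph{$H$-special matching} of $w\in W^H$ is a special partial matching $M$ of the full interval $[e,w]$, without fixed points, that sends each descent lying in $W^H$ to $W^H$. It \emph{induces} a special partial matching of $[e,w]^H$, which sends $u$ to $M(u)$ if $M(u)\in W^H$ and fixes $u$ otherwise. The set $SPM^H$ of induced matchings contains the left multiplication matchings and is closed under restriction to descents.

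\begin{thm}[{\cite[Theorem~6.11]{Mpirc}}]\label{old}
If $W$ is simply laced, then $(W^H,SPM^H)$ is a pircon system.
\end{thm}

\section{Coatoms in parabolic quotients}\label{coatoms}

In this section, we show that, for $W\in\TT$, an element of $W^H$ is almost always determined by its coatoms. Note that a join-irreducible element has a unique left descent. The first lemma holds in every Coxeter group.

\begin{lem}\label{primary}
Every join-irreducible element of $W^H$ is primary.
\end{lem}
\begin{proof}
Let $u\in W^H$ and $r'\in D_R(u)$, and suppose that $\supp(u)$ contains a free generator $r\ne r'$. For $J=S\setminus\{r\}$, both factors of the parabolic factorization $u=u^Ju_J$ are nontrivial. Deleting the first letter of a reduced word for either factor gives an element of $W^H$, since $H\subseteq J$. So $u$ has at least two coatoms.
\end{proof}

For the rest of this section, $W$ is simply laced. An element is \emph{Boolean} if it is a product of distinct generators. Such a product lies in $W^H$ if and only if each of its letters in $H$ has an adjacent letter somewhere to its right. A \emph{path starting at $s_k$} is a Boolean element $s_k\cdots s_1$ such that $s_1$ is free, $s_2,\dots,s_k\in H$, and $s_i\sim s_j$ exactly when $|i-j|=1$.

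\begin{lem}\label{paths}
Let $u\in W^H\setminus\{e\}$.
\begin{enumerate}
\item[(i)] Each letter of a reduced word for $u$ is the first letter of a subword that is a path.
\item[(ii)] The element $u$ is a path if and only if $[e,u]^H$ is a chain.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Each letter in $H$ has an adjacent letter to its right, as otherwise it would be a right descent. So the given letter begins a subword whose consecutive letters are adjacent and whose last letter is free. A shortest such subword is a path.

(ii) The subwords of a path that lie in $W^H$ are its suffixes. Conversely, let $[e,u]^H$ be a chain and write $u=sy$ with $y\lhd u$. If $y=e$, then $u$ is a path. Otherwise $y=s_k\cdots s_1$ is a path by induction. Since $y[s_i]\le0$ for all $i$, we have $s\notin\supp(y)$. By Lemma~\ref{lift}(iii), $s_{k-1}\cdots s_1$ is not an $s$-ascent, so $s$ lies in $H$ and is adjacent to none of $s_1,\dots,s_{k-1}$. Finally, $y[s]>0$ gives $s\sim s_k$.
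\end{proof}

The next fact is a special case of \cite[Lemma~3.1]{Dye}.

\begin{lem}\label{plane}
Let $s,t\in S$ be distinct. If $y$ covers both $sz$ and $tz$ in $W$, then $y\in W_{\{s,t\}}z$.
\end{lem}
\begin{proof}
Write $y=\rho sz=\rho'tz$, with $\rho,\rho'$ reflections. Then $\rho'\rho=ts$. The image of $ts-1$ on $V$ is the plane spanned by $\alpha_s$ and $\alpha_t$, and it is contained in the span of the roots of $\rho$ and $\rho'$. So the root of $\rho$ lies in that plane, and $\rho\in W_{\{s,t\}}$.
\end{proof}

\begin{lem}\label{nested}
Let $y$ be an $s$-ascent, and let $c\in W^H\setminus\{sy\}$ satisfy $y\in C(c)\subseteq C(sy)$ and $|C(c)|\ge2$. Then there exist $t\sim s$ and $z\in W^H$, with $z[s]>0$ and $z[t]>0$, such that $y=tz$, $c=tsz$, and $C(c)=\{sz,tz\}$.
\end{lem}
\begin{proof}
Choose $t\in D_L(c)$ and set $b=tc$. Each $d\in C(c)\setminus\{y\}$ is an $s$-descent with $sd\lhd y$, and each $d\in C(c)\setminus\{b\}$ is a $t$-descent with $td\lhd b$. If $t=s$, then $b=y$ and $c=sy$. So $t\ne s$.

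Suppose $b=y$, and take $d\in C(c)\setminus\{y\}$. Then $y\in W_{\{s,t\}}d$ by Lemma~\ref{plane}. This is impossible, because $d$ is the longest element of that coset and $\ell(y)=\ell(d)$.

Hence $b\ne y$, $t\in D_L(y)$ and $s\in D_L(b)$. Taking minimal representatives of right cosets of $W_{\{s,t\}}$ preserves the order. Since $b\le sy$ and $y\le tb$, the elements $y$ and $b$ lie in the same coset. Let $z\in W^H$ be its minimal element. As $sy$ and $tb$ are distinct elements of the coset with the same length, we must have $s\sim t$, $y=tz$ and $b=sz$.

Finally, suppose $d\in C(c)\setminus\{y,b\}$. Then $d=stsd_0$, with $d_0$ minimal in its coset. From $tsd_0\lhd tz$, $std_0\lhd sz$ and Lemma~\ref{lift}(iii), we get that $z$ covers $sd_0$ and $td_0$. Lemma~\ref{plane} then gives $z=d_0$, a contradiction.
\end{proof}

Suppose that $K\subseteq S$ induces either a cycle or a diagram of type $\widetilde D_n$, $n\ge 4$. For a cycle, let $\delta_r=1$ for all $r\in K$. For $\widetilde D_n$, let $\delta_r=1$ on the four leaves and $\delta_r=2$ elsewhere. The \emph{level} of $u$ on $K$ is $\sum_{r\in K}\delta_r\,u[r]$.

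\begin{lem}\label{level}
If $u[p]<0$ for some $p\in K$, then the level of $u$ on $K$ is positive.
\end{lem}
\begin{proof}
The level is constant on $W_Ku$, since $2\delta_r$ is the sum of the $\delta_{r'}$ over the neighbors $r'\in K$ of $r$. The minimal element $u_0$ of this coset has $u_0[r]\ge0$ for all $r\in K$. If all these numbers were zero, then $u[p]$ would be zero too.
\end{proof}

\begin{pro}\label{twins}
Let $W\in\TT$, and let $c,c'\in W^H$ be distinct elements with $C(c)=C(c')$. Then either $c$ and $c'$ are both paths, or $\{c,c'\}=\{st,ts\}$ for two adjacent free generators $s,t$.
\end{pro}
\begin{proof}
\emph{Suppose first that $|C(c)|\ge2$.} By Lemma~\ref{nested}, $c=tsz$ and $c'=stz$, with $s\sim t$, $z[s]>0$, $z[t]>0$, and $C(c)=C(c')=\{sz,tz\}$. We must show $z=e$. Every $z'\lhd z$ satisfies
\begin{equation}\label{sum}
z'[s]+z'[t]\le0.
\end{equation}
Indeed, otherwise one of the two summands, say $z'[s]$, is positive, and $tsz'$ is a third coatom of $c$ by Lemma~\ref{lift}(iii).

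Suppose $p\in D_L(z)$, and let $\eta=-z[p]>0$. By \eqref{sum} for $z'=pz$, the generator $p$ is adjacent to $s$ or to $t$, and not to both since $W\in\TT$. Say $p\sim s$. Then $(pz)[t]>0$, so $(pz)[s]=z[s]-\eta<0$. The element $z_1=spz\lhd pz$ has $z_1[p]=z[s]>0$, and hence $pz_1\lhd z$. But $(pz_1)[s]=\eta$ and $(pz_1)[t]=z[t]+z[s]-\eta$, which contradicts \eqref{sum}.

\emph{Suppose now that $C(c)=\{y\}$}, and write $c=sy$, $c'=s'y$, with $s\ne s'$. We may assume $y\ne e$. We construct $\gamma>0$ and, for $k=1,2,\dots$, factorizations $y=t_1\cdots t_k\,y_k$, with lengths adding, such that:
\begin{itemize}
\item $K=\{s,s',t_1,\dots,t_k\}$ has $k+2$ elements, and its only edges are $\{s,t_1\}$, $\{s',t_1\}$ and the $\{t_i,t_{i+1}\}$;
\item $y_k[t_k]=\gamma$, and $y_k[r]=0$ for all other $r\in K$.
\end{itemize}
The construction stops when $y_k=e$. Then $t_k$ is the only free generator in $K$, so $c$ and $c'$ are paths.

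To start, take $t_1\in D_L(y)$, $y_1=t_1y$ and $\gamma=y_1[t_1]$. As $D_L(c)=\{s\}$, we have $c[t_1]\ge0$, so $t_1\sim s$ and $y_1[s]=y[s]-\gamma\ge0$. If $y_1[s]>0$, then $sy_1$ is a second coatom of $c$. Hence $y_1[s]=0$. The same holds for $s'$, and $s\not\sim s'$ since $W\in\TT$.

Now let $y_k\ne e$. Take $p\in D_L(y_k)$ and let $\eta=-y_k[p]>0$; note that $p\notin K$. Let $n$ and $n'$ be the numbers of neighbors of $p$ in $K\setminus\{s'\}$ and in $K\setminus\{s\}$, respectively. We have $0\le c[p]=n\gamma-\eta$. Next, multiply $py_k$ on the left by $t_k,\dots,t_1,s$ in turn. At each step, the value of the current element at the generator being applied is a partial sum of
\[
(py_k)[t_k]+\dots+(py_k)[t_1]+(py_k)[s],
\]
and so is at least $\gamma-n\eta$. If $\gamma>n\eta$, then Lemma~\ref{lift}(iii) produces a coatom of $c$ that is an $s$-descent, and thus is not $y$. Therefore $\eta\le n\gamma$ and $\gamma\le n\eta$. In particular,
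\begin{equation}\label{n}
n\ge1,\quad\text{and}\quad n=1\ \Longrightarrow\ \eta=\gamma,
\end{equation}
and likewise for $n'$. We now apply Lemma~\ref{level} to $y_k$ several times.

Suppose $p\sim t_i$ for some $i<k$, and take $i$ minimal. If $p\sim s$, then the cycle $p,s,t_1,\dots,t_i$ has level $-\eta$, which is impossible. So $p\not\sim s$, and likewise $p\not\sim s'$. Also $p\not\sim t_{i+1}$, since $W\in\TT$. Hence $\{s,s',t_1,\dots,t_{i+1},p\}$ is of type $\widetilde D$, with level $y_k[t_{i+1}]-\eta$. This forces $i+1=k$ and $\gamma>\eta$. But then $n=1$, against \eqref{n}.

So the neighbors of $p$ in $K$ are among $s,s',t_k$. If $p$ is adjacent to both $s$ and $s'$, then $p\not\sim t_1$ and the cycle $p,s,t_1,s'$ has level $y_k[t_1]-\eta$. Thus $k=1$, $\gamma>\eta$ and $n=1$, against \eqref{n}. If $p$ is adjacent to exactly one of them, say $s$, then \eqref{n} for $n'$ gives $p\sim t_k$ and $\eta=\gamma$. The cycle $p,s,t_1,\dots,t_k$ then has level $0$, which is impossible. Hence $t_k$ is the only neighbor of $p$ in $K$, and $\eta=\gamma$. We set $t_{k+1}=p$ and $y_{k+1}=py_k$.
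\end{proof}

\section{Recovering the Coxeter graph}\label{graph}

In this section, a \emph{triple} $(W,H,w)$ consists of a simply laced Coxeter system $(W,S)$, a subset $H\subseteq S$, and $w\in W^H$. We show how much of a triple is determined by the poset $[e,w]^H$.

\begin{lem}\label{support}
Let $(W,H,w)$ and $(W',H',w')$ be triples, and let $\varphi:[e,w]^H\to[e,w']^{H'}$ be a poset isomorphism. There is a bijection $\sigma:\supp(w)\to\supp(w')$ such that $\supp(\varphi(u))=\sigma(\supp(u))$ for all $u\in[e,w]^H$.
\end{lem}
\begin{proof}
We claim that $u\in W^H$ is Boolean if and only if
\begin{enumerate}
\item[(a)] no two distinct elements of $[e,u]^H$ have two common coatoms, and
\item[(b)] every join-irreducible element of $[e,u]^H$ is a path.
\end{enumerate}
If $u$ is Boolean, then the elements below $u$ are determined by their supports, which gives (a). Let $j\le u$ be join-irreducible, with left descent $s$. A path below $j$ starting at $s$ is not below $sj$, so it equals $j$. This gives (b).

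If $u$ is not Boolean, let $v\in[e,u]^H$ be a minimal element that is not Boolean. If $v$ is join-irreducible, then (b) fails. Otherwise write $v=sy$ with $y\lhd v$, so that $y$ is Boolean and $s\in\supp(y)$. Some $z\lhd y$ is an $s$-ascent. Since $sz\lhd v$ is Boolean, any such $z$ is obtained from $y$ by deleting $s$. Take $t\in D_L(y)$. Then $t\ne s$, so $ty\ne z$ and $ty$ is not an $s$-ascent. As $y[s]>0$, this gives $t\sim s$. The element $z_1=tz\in W^H$ is obtained from $ty$ by deleting $s$. Since $ty\in W^H$, either $s$ is free or $\supp(z_1)$ contains a neighbor of $s$, so $z_1$ is an $s$-ascent. Now $ty=sz_1$ by Lemma~\ref{lift}(ii). Thus $y=tsz_1$ and $sz=stz_1$ both cover $sz_1$ and $tz_1$, and (a) fails.

By the claim and Lemma~\ref{paths}(ii), $\varphi$ and $\varphi^{-1}$ preserve Boolean elements. Keeping the rightmost occurrence of each letter in a reduced word for $u\in W^H$ gives a Boolean element of $W^H$. So $|\supp(u)|$ is the greatest length of a Boolean element of $[e,u]^H$, and it is preserved by $\varphi$. For $U\subseteq[e,w]^H$, let $J=\bigcup_{u\in U}\supp(u)$. Since $[e,w]^H\cap W_J$ has a maximum, $|J|$ is the least value of $|\supp(v)|$ over the upper bounds $v$ of $U$ in $[e,w]^H$. Hence $\varphi$ preserves the cardinalities of all unions of supports, and $\sigma$ exists by inclusion--exclusion.
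\end{proof}

\begin{defi}
An edge $\{a,b\}$ of the Coxeter graph is \emph{essential} for $(W,H,w)$ if $aba\le w$, or if $a$ and $b$ are consecutive letters of a path below $w$. The triple is \emph{lean} if $S=\supp(w)$ and all edges are essential.
\end{defi}

\begin{pro}\label{same}
If the two triples in Lemma~\ref{support} are lean, then $\sigma$ is an isomorphism of Coxeter graphs and $\sigma(H)=H'$.
\end{pro}
\begin{proof}
The free generators are the atoms, so $\sigma(H)=H'$. By symmetry, it is enough to show that $a\sim b$ implies $\sigma(a)\sim\sigma(b)$. By Lemma~\ref{paths}(ii), $\varphi$ sends a path $s_k\cdots s_1$ to a path. Comparing the supports of the suffixes, we see that this path is $\sigma(s_k)\cdots\sigma(s_1)$. So we may assume that $a,b$ are not consecutive in any path below $w$.

Then $aba\le w$. Up to exchanging $a$ and $b$, a reduced word for $w$ has the subword $aba$. By Lemma~\ref{paths}(i), the last of these three letters begins a subword that is a path $az$. By our assumption, $b\notin\supp(z)$ and $baz$ is not a path, so $b$ is free or has a neighbor in $\supp(z)$. Hence $az$, $bz$, $abz$, $baz$ are Boolean elements of $[e,w]^H$.

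The Boolean elements $\varphi(abz)$ and $\varphi(baz)$ are distinct and have the same support, so some two adjacent generators occur in them in opposite orders. Both elements cover $\varphi(az)$ and $\varphi(bz)$. Therefore these two generators can only be $\sigma(a)$ and $\sigma(b)$.
\end{proof}

\begin{pro}\label{lean}
For each triple $(W,H,w)$ there are a lean triple $(\bar W,\bar H,\bar w)$, whose Coxeter graph is a subgraph of that of $W$, and a poset isomorphism $[e,w]\to[e,\bar w]$ that maps $[e,w]^H$ onto $[e,\bar w]^{\bar H}$.
\end{pro}
\begin{proof}
We may assume $S=\supp(w)$, and it is enough to delete one edge $\{a,b\}$ that is not essential. Let $\bar W$ be the resulting group, and $\bar H=H$. Since $[e,w]\cap W_{\{a,b\}}$ has a maximum and $aba\not\le w$, we may assume $ba\not\le w$.

The subgroups $A=W_{S\setminus\{b\}}$ and $B=W_{S\setminus\{a\}}$ are also standard parabolic subgroups of $\bar W$, with the same intersection $W_{S\setminus\{a,b\}}$. So reading a product $u=u_1u_2$, with $u_1\in A$ and $u_2\in B$, in $\bar W$ gives a well defined injective map $u\mapsto\bar u$ on $AB$. We may choose $u_2$ with $D_L(u_2)\subseteq\{b\}$. Then the lengths add in both groups, so $\ell(\bar u)=\ell(u)$.

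In a reduced word for $u\le w$, no $b$ precedes an $a$. So this word, like each of its subwords, is a word in $S\setminus\{b\}$ followed by a word in $S\setminus\{a\}$. In particular, it is a reduced word for $\bar u$. By the subword property, $u\mapsto\bar u$ is an isomorphism $[e,w]\to[e,\bar w]$, and $\bar u\in\bar W^H$ implies $u\in W^H$.

Conversely, let $u\in[e,w]^H$ and suppose $h\in H\cap D_R(\bar u)$. Choosing $u_1$ with $D_R(u_1)\subseteq\{a\}$, we see that $u$ and $\bar u$ have the same right descents in $S\setminus\{a\}$, namely those of $u_2$. So $h=a$. Now choose $u_2$ with $D_L(u_2)\subseteq\{b\}$. Then $a\in\supp(u_1)$, and $u_2\ne e$ since $a\notin D_R(u)$.

By the exchange property and $a\notin\supp(u_2)$, we have $u_2a=gu_2$ in $\bar W$ for some $g\in A$. As $u_2$ is minimal in $Au_2$, we get $\ell(g)=1$, and so $g=a$. A letter $r$ of $u_2$ adjacent to $a$ in $\bar W$ would satisfy $ra\le u_2a$ and $ra\not\le au_2$. Hence $b$ is the only neighbor of $a$ in $\supp(u_2)$ for the graph of $W$. Take a path $bz\le u_2$, by Lemma~\ref{paths}(i). Since $a\in H$, the element $abz\le u$ is a path, and the edge is essential. This is a contradiction.
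\end{proof}

\section{An intrinsic pircon system}

In this section, $W\in\TT$. We first give a criterion for comparing a special partial matching with the left multiplications, and then prove the main theorem.

Let $M$ be a special partial matching of $w\in W^H$, and $s\in S$. Set
\[
T=\{r\le w: r\text{ a free generator},\ r\sim s,\ M(r)\ne sr\},\qquad L=\{t\in S: t\sim s\}\setminus T.
\]

\begin{defi}
The matching $M$ is \emph{modelled on $s$} if $M(e)=\lambda_s(e)$, and every primary descent $u$ of $M$ satisfies $M(u)=su$ and $\supp(u)\cap T=\emptyset$.
\end{defi}

\begin{lem}\label{equal}
Let $M$ be modelled on $s$, with $T=\emptyset$. Suppose that $M$ fixes no $u\le w$ such that $\lambda_s(u)$ is a join-irreducible element covering $u$. Then $M=\lambda_s$ on $[e,w]^H$.
\end{lem}
\begin{proof}
We prove $M(u)=\lambda_s(u)$ by induction on $\ell(u)$. If $u$ is a descent of one of the two involutions, apply the induction hypothesis to its image. Suppose that it is a descent of neither. By induction, $M$ and $\lambda_s$ agree on $C(u)$.

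If $C(u)$ contains an ascent, then by Lemma~\ref{lift} the elements $M(u)$ and $su$ cover $u$ and have the same coatoms, at least two in number. If they were distinct, then Proposition~\ref{twins} would give $u\in T$.

If $C(u)$ contains no ascent, then each of $M(u)$ and $\lambda_s(u)$ is either $u$ or a join-irreducible element covering $u$. If $M(u)\ne u$, then $M(u)$ is a primary descent by Lemma~\ref{primary}, so $M(u)=su$. If $M(u)=u$, then $\lambda_s(u)=u$ by hypothesis.
\end{proof}

\begin{lem}\label{commute}
Let $M$ be modelled on $s$, and let $t\in D_L(M(w))\setminus L$. Then $t\in D_L(w)$, $tw\ne M(w)$, and $M$ commutes with $\lambda_t$. In particular, $M$ and $\lambda_t$ are strictly coherent.
\end{lem}
\begin{proof}
Let $y=M(w)$ and $N=\lambda_t$. The interval $Q=[e,y]^H$ is stable under $N$. We prove $MN(u)=NM(u)$ for $u\in Q$, by induction on $\ell(u)$. If $u$ is a descent of $M$ or of $N$, this follows from the equality at $M(u)$ or at $N(u)$. It is also clear if $M(u)=N(u)$. So suppose that $u$ is a descent of neither, and that $M(u)\ne N(u)$. Let
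\[
X=\{z\lhd u:\ \ell(NM(z))=\ell(z)+2\}.
\]
By induction, $NM=MN$ on $C(u)$, so the elements of $X$ are ascents of both $M$ and $N$. Hence $X=\emptyset$ if $M$ or $N$ fixes $u$, by Lemma~\ref{lift}(ii). There are three cases.

\emph{Case 1: $u$ is an ascent of both.} By Lemma~\ref{lift}, $NM(u)$ and $MN(u)$ both have $\{M(u),N(u)\}\cup NM(X)$ as set of coatoms. If they are distinct, then Proposition~\ref{twins} gives $u=e$, $t\sim s$, $NM(e)=ts$ and $M(t)=st$. Thus $t\in L$, a contradiction.

\emph{Case 2: $N(u)=u$.} Then $M(u)$ is not a descent of $N$, since it covers a fixed point. If $N$ fixes $M(u)$, we are done. Otherwise $j=tM(u)$ is join-irreducible, because $X=\emptyset$, and hence primary. So $M(u)$ is a primary descent of $M$, with the same free generator as $j$. Therefore $j=tsu$ and $t\notin T$. Clearly $t\ne s$, and $t\sim s$ because $j$ has a unique left descent. Thus $t\in L$, a contradiction.

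\emph{Case 3: $M(u)=u$.} As in Case 2, either $M$ fixes $tu$ and we are done, or $j=M(tu)$ is a join-irreducible descent of $M$. In the latter case $j=stu$ and $t\notin T$, and again $t\in L$.

Taking $u=y$, we get $N(w)=M(ty)$. This element has length at most $\ell(y)$ and differs from $y$. So $t\in D_L(w)$ and $tw\ne y$. Finally, $[e,w]^H=Q\cup M(Q)$ by Lemma~\ref{lift}(i), so $M$ and $N$ commute on the whole interval.
\end{proof}

The next proof uses a forbidden configuration similar to those in \cite{BCM1}.

\begin{lem}\label{descent}
Let $(W,H,w)$ be lean, and let $M$ be modelled on $s$, with $T\ne\emptyset$. Suppose that $s$ is free or that all neighbors of $s$ are free. Then $D_L(M(w))$ is nonempty and disjoint from $L$.
\end{lem}
\begin{proof}
Let $r\in T$. Since the edge $\{s,r\}$ is essential and $r$ is free, $sr\le w$. If $s$ is free, then $M(e)=s$, so $M(r)$ covers $r$ and $s$, and $M(r)=rs$. If $s\in H$, then $M(e)=e$, so $M(r)$ is either $r$ or a primary descent. The latter would be $sr$, so $M(r)=r$. In both cases $sr$ is not a descent of $M$. Hence $sr\le M(w)$, and $M(w)\ne e$.

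Suppose $t\in D_L(M(w))\cap L$. Then $tsr\le M(w)$, and $t\not\sim r$ since $W\in\TT$.

Let $s$ be free. By Lemma~\ref{lift}, $M(sr)$ covers $sr$ and $rs$, so it equals $srs$. In turn, $M(tsr)$ covers $tsr$ and $srs$. Inserting $t$ into the two reduced words of $srs$, we find that $M(tsr)=tsrs$. So its coatom $trs$ is a descent of $M$. The coatom $ts$ of $trs$ is not a descent, because $M(s)=e$ and, if $t$ is free, $M(t)=st$. Hence $M(trs)=ts$. But $rs\lhd trs$ then gives $r=M(rs)<ts$, which is false.

Let $s\in H$. Then $t$ is free, $M(t)=st$ and $M(r)=r$. So $C(M(tr))=\{tr,st\}$, which forces $M(tr)=rst$, because $srt$ covers $sr$. Now $M(tsr)$ has length $4$ and covers both $tsr$ and $rst$. Each of these has a unique reduced word, and no word of four letters contains both as subwords.
\end{proof}

\begin{pro}\label{transport}
Let $(W,H,w)$ and $(W',H',w')$ be lean, with $W,W'\in\TT$. Let $\varphi:[e,w]^H\to[e,w']^{H'}$ be a poset isomorphism and $s\in D_L(w')$. Then $M=\varphi^{-1}\lambda_s\varphi$ is equal to, or strictly coherent with, a left multiplication matching of $w$.
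\end{pro}
\begin{proof}
By Proposition~\ref{same}, we may assume that $W=W'$, that $H=H'$, and that $\varphi$ preserves supports. We claim that $\varphi$ fixes every primary element $u$. By induction, $C(\varphi(u))=C(u)$. If $\varphi(u)\ne u$, then both elements are paths by Proposition~\ref{twins}. This is impossible, since a path is determined by its support. In the same way, $\varphi^{-1}$ fixes every primary element.

Consequently, for $u\in[e,w]^H$,
\begin{equation}\label{agree}
M(u)=\lambda_s(u)\quad\text{if each of $u$ and $\lambda_s(u)$ is primary or equal to $e$.}
\end{equation}
A primary descent $u$ of $M$ is an $s$-descent, because $\varphi(u)=u$, and so $M(u)=su$. If $s\in H$, then \eqref{agree} gives $T=\emptyset$. If $s$ is free, then $s$ is the only free generator in the support of a primary descent, and $s\notin T$. So $M$ is modelled on $s$ in both cases.

If $T=\emptyset$, then Lemma~\ref{equal} applies, by \eqref{agree} and Lemma~\ref{primary}, and $M=\lambda_s$. If $T\ne\emptyset$, then $s$ is free, and we conclude by Lemmas~\ref{descent} and~\ref{commute}.
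\end{proof}

A \emph{realization} of a poset is an isomorphism onto an interval $[e,w']^{H'}$ of a group $W'\in\TT$. Given a pircon $P$, let $\SM(P)$ be the set of special partial matchings of elements $v\in P$ that correspond to an element of $SPM^{H'}$ under some realization of $P_{\le v}$. This set depends only on the poset $P$.

\begin{thm}\label{main}
Let $W\in\TT$ and $H\subseteq S$, and let $P$ be $W^H$ or an interval $[e,w]^H$. Then $(P,\SM(P))$ is a pircon system containing all matchings induced by $H$-special matchings of elements of $P$. For both $x=q$ and $x=-1$, its $R^x$-polynomials are the parabolic $R^{H,x}$-polynomials.
\end{thm}
\begin{proof}
The set $\SM(P)$ contains the induced matchings and is closed under restriction to descents. So it is enough to show that any two matchings $M,N\in\SM(P)$ of the same element $v$ are $\SM(P)$-coherent.

Choose a realization of $P_{\le v}$ in which $M$ is an induced matching, and one in which $N$ is. We may take both to be lean. Indeed, the isomorphism in Proposition~\ref{lean} is defined on the full interval, so it preserves induced matchings, and deleting edges does not lead out of $\TT$. By Theorem~\ref{old}, $M$ is $\SM(P)$-coherent with a left multiplication matching of the first realization. By Proposition~\ref{transport}, the latter is equal to, or strictly coherent with, a left multiplication matching of the second realization. This in turn is $\SM(P)$-coherent with $N$, by Theorem~\ref{old}.

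The last assertion follows from Theorem~\ref{unique}, since $\SM(P)$ contains the left multiplication matchings.
\end{proof}

\section{Applications}

In this section, we deduce the invariance theorem and characterize the dircons.

\subsection{Combinatorial invariance}

\begin{cor}\label{invariance}
Let $W,W'\in\TT$, and let $\varphi:[e,w]^H\to[e,w']^{H'}$ be a poset isomorphism. For all $u,v\in[e,w]^H$ and $x\in\{q,-1\}$,
\[
R^{H,x}_{u,v}=R^{H',x}_{\varphi(u),\varphi(v)}\qquad\text{and}\qquad P^{H,x}_{u,v}=P^{H',x}_{\varphi(u),\varphi(v)}.
\]
\end{cor}
\begin{proof}
The map $\varphi$ carries $\SM([e,w]^H)$ onto $\SM([e,w']^{H'})$. Apply Theorem~\ref{main}.
\end{proof}

The polynomials $P^{H,-1}_{u,v}$ compute the local intersection cohomology of Schubert varieties in partial flag varieties (see \cite{Deo87}). So, for simply laced semisimple groups, the local intersection cohomology of a Schubert variety along each of its cells is determined by the closure order on its cells.

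\subsection{Dircons}
The following result answers \cite[Problem~6.13]{Mpirc} for the groups in $\TT$.

\begin{thm}\label{dircon}
Let $W\in\TT$ and $w\in W^H$. The following are equivalent:
\begin{enumerate}
\item $[e,w]^H$ is a dircon;
\item every join-irreducible element of $[e,w]^H$ has length at most $2$;
\item $w$ is above no path of length $3$ and no element $shh's$, where $s$ is free and $h,h'\in H$ are distinct neighbors of $s$.
\end{enumerate}
Moreover, \emph{(1)} implies \emph{(2)} in every Coxeter group.
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$. Let $j$ be join-irreducible with $\ell(j)\ge3$, and let $y$ be its coatom. By Lemma~\ref{primary}, $[e,j]^H$ has a unique atom $r$. Hence the permutations $(y\ j)$ and $(e\ r)(y\ j)$ are two distinct special partial matchings of $j$. All special partial matchings of $j$ agree at $j$, so no two distinct ones are strictly coherent.

$(2)\Rightarrow(3)$. The elements listed in (3) are join-irreducible.

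$(3)\Rightarrow(2)$. By Lemma~\ref{paths}(i), each letter $h\in H$ of a reduced word for $w$ begins a subword that is a path $hr$. If a letter $h'\in H$ to its left were adjacent to $h$, then $h'hr$ would be a path, as $W\in\TT$. So no two elements of $H\cap\supp(w)$ are adjacent. We claim that the primary elements below $w$ have the form
\begin{equation}\label{star}
h_1\cdots h_k\,r,\qquad\text{with $r$ free, $k\geq 0$, and $h_1,\dots,h_k\in H$ distinct neighbors of $r$.}
\end{equation}
Indeed, read a reduced word from the right. The letter following an element \eqref{star} is either a new neighbor of $r$, or $r$ itself with $k\ge2$, and the latter is excluded by (3). For $k\ge1$, the element \eqref{star} has $k$ coatoms. So (2) follows from Lemma~\ref{primary}.

$(2)\Rightarrow(1)$. Condition (2) passes to smaller elements and depends only on the poset. By Proposition~\ref{lean} and Theorem~\ref{old}, it is enough to prove the following: if $(W,H,w)$ is lean and satisfies (2), then every special partial matching $M$ of $w$ is equal to, or strictly coherent with, a left multiplication matching. We use (3) and \eqref{star}, and the fact that every descent of $M$ is above a join-irreducible descent.

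\emph{Step 1: $M$ is modelled on some $s$.} Suppose $M(e)=s\ne e$. For every other free generator $r$, the element $M(r)$ covers $r$ and $s$. So $s$ is the only join-irreducible descent, and every primary descent has the form $h_1\cdots h_ks$. If $k\ge2$, then one of its coatoms is a descent of the same form with $k-1$ letters in $H$. Since $k=1$ is excluded, $k=0$. Thus $M$ is modelled on $s$.

Suppose $M(e)=e$, and let $sr_0$ be a join-irreducible descent, with $s\in H$. Let $hr$ be another one, so that $r\ne r_0$. There is $v\in[e,w]^H$ covering $r$ and $r_0$. The element $M(v)$ has length $3$ and covers $sr_0$ and $hr$, so $h=s$. Hence a primary descent $u$ with free generator $r$ is above the descent $sr$, and $r\notin T$. By \eqref{star}, $su$ is a coatom of $u$ and $s\notin\supp(su)$. So $su$ is not a descent, and $M(u)=su$. Thus $M$ is modelled on $s$.

\emph{Step 2: assume $T=\emptyset$ and, if $s$ is free, that $w$ is above no element $hh's$ with $h,h'\in H$ distinct neighbors of $s$. Then $M=\lambda_s$.} We check the hypothesis of Lemma~\ref{equal}. Let $\lambda_s(u)$ be a join-irreducible element covering $u\le w$. The case $u=e$ is clear, so let $u$ be as in \eqref{star}. If $s$ is free, then $s=r$ and $k\ge2$, which is excluded. If $s\in H$, then $su$ has $k+1$ coatoms, so $u=r$. Then $M(u)=su$ because $T=\emptyset$. (This step does not need the triple to be lean.)

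\emph{Step 3: if $M(e)=s\ne e$, then $w$ is above no element $hh's$ as in Step 2.} Take a counterexample with $\ell(w)$ minimal, which we may assume to be lean, and let $y=M(w)$. The coatoms of $w$ other than $y$ are descents of $M$. By minimality, none of them is above an element of this form.

Suppose $t\in D_L(y)\setminus L$. By Lemma~\ref{commute}, $tw$ is a coatom of $w$ other than $y$. Since $D_L(hh's)=\{h,h'\}\subseteq L$, we get $hh's\le tw$, a contradiction. So $D_L(y)\subseteq L$, and $T=\emptyset$ by Lemma~\ref{descent}. By Step 2, $M=\lambda_s$ below each coatom of $w$ other than $y$. Such coatoms exist by (2). It follows from Lemma~\ref{lift} that $y$ is an $s$-ascent and $C(w)\subseteq C(sy)$. Also $w\ne sy$, since otherwise $shh's\le w$.

By Lemma~\ref{nested}, $w=tsz$, $y=tz$ and $C(w)=\{sz,tz\}$. As $hh's\not\le sz=tw$, we have $t\in\{h,h'\}$, say $t=h$. Then $h's\le sz$ and $h's\le z$, by Lemma~\ref{lift}(i). Moreover $hs\not\le sz$, since otherwise $hh's\le sz$. Now $\ell(sz)\ge3$, so $sz$ has at least two coatoms. Each of them is either $z$ or an $s$-descent, so it is above $s$ but not above $hs=\lambda_h(s)$. By Lemma~\ref{lift}(i), each of them is an $h$-ascent. Hence $w=hsz$ has at least three coatoms, a contradiction.

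If $T=\emptyset$, then $M=\lambda_s$ by Steps 2 and 3. If $T\ne\emptyset$, then Lemma~\ref{descent} applies, since no two elements of $H$ are adjacent, and we conclude by Lemma~\ref{commute}.
\end{proof}

In particular, for $W\in\TT$, the whole quotient $W^H$ is a dircon if and only if each free generator has at most one neighbor in $H$, and such a neighbor has no neighbors in $H$. So most quotients are not dircons, and Corollary~\ref{invariance} could not be obtained by showing that all special partial matchings are coherent.

\section{Limits of combinatorial invariance}

We conclude by showing that neither hypothesis of Corollary~\ref{invariance} can be dropped. For generators named $s_i$, we abbreviate $s_is_j\cdots$ to $ij\cdots$.

\begin{thm}\label{sharp}
Let $(W,S)$ be an irreducible Coxeter system with $|S|\ge3$ and $W\notin\TT$. There are an interval $[e,w]^H$ in $W$ and a poset isomorphism from it onto a lower parabolic interval of $W$, $A_4$ or $\widetilde A_3$ that preserves neither the $R^{H,x}$-polynomials nor the $P^{H,x}$-polynomials, for each $x\in\{q,-1\}$.
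\end{thm}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.85, every node/.style={font=\small}]
\node (e) at (0,0) {$e$}; \node (s) at (0,1.1) {$s$};
\node (rs) at (-1,2.2) {$rs$}; \node (ts) at (1,2.2) {$ts$};
\node (srs) at (-2,3.3) {$(srs)$}; \node (trs) at (0,3.3) {$trs$}; \node (sts) at (2,3.3) {$sts$};
\node (w) at (0,4.4) {$strs$};
\draw (e)--(s) (s)--(rs) (s)--(ts) (rs)--(trs) (ts)--(trs) (ts)--(sts) (trs)--(w) (sts)--(w);
\draw[dashed] (rs)--(srs) (srs)--(w);
\node (E) at (7,0) {$e$}; \node (a) at (7,1) {$0$};
\node (b1) at (6,2) {$10$}; \node (b2) at (8,2) {$20$};
\node (c1) at (6,3.1) {$120$}; \node (c2) at (8,3.1) {$210$};
\node (d1) at (6,4.2) {$0120$}; \node (d2) at (8,4.2) {$2120$};
\node (W) at (7,5.2) {$20120$};
\draw (E)--(a) (a)--(b1) (a)--(b2) (b1)--(c1) (b1)--(c2) (b2)--(c1) (b2)--(c2) (c1)--(d1) (c1)--(d2) (c2)--(d2) (d1)--(W) (d2)--(W);
\end{tikzpicture}
\caption{The two intervals in the proof of Theorem~\ref{sharp}}\label{figure}
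\end{figure}

\begin{proof}
It is enough to consider the $R$-polynomials, whose superscripts we omit.

Suppose that $W$ is not simply laced. There are distinct $r,s,t\in S$ with $m(s,t)\ge4$ and $m(r,s)\ge3$. Let $H=S\setminus\{s\}$ and $w=strs$. The interval $[e,w]^H$ is shown on the left of Figure~\ref{figure}, where $srs$ is present exactly when $m(r,s)\ge4$. By \eqref{rec},
\[
R_{s,strs}=R_{e,trs}=\zeta R_{e,rs}=\zeta^2(q-1).
\]
Let $W'$ be the simply laced group on generators $r,s,t,p$ with edges $\{r,s\}$, $\{s,t\}$, $\{t,p\}$, together with $\{p,r\}$ if $m(r,s)\ge4$ in $W$. It is of type $A_4$ or $\widetilde A_3$. Let $H'=\{r,t,p\}$. Replacing the first letter of $sts$, $srs$ and $strs$ by $p$, and leaving the other words unchanged, gives an isomorphism $[e,w]^H\to[e,ptrs]^{H'}$. In $W'$, however,
\[
R_{s,ptrs}=\zeta R_{s,trs}=\zeta(q-1)R_{s,rs}=\zeta(q-1)^2.
\]
The two polynomials differ, since $\zeta\in\{-1,q\}$.

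Suppose that $W$ is simply laced and that $s_0,s_1,s_2$ form a triangle. Let $H=S\setminus\{s_0\}$ and $w=20120$. The interval $[e,w]^H$ is shown on the right of Figure~\ref{figure}. Exchanging $10$ and $20$ and fixing everything else is an automorphism of it. But
\begin{align*}
R_{20,\,20120}&=R_{0,\,0120}=R_{e,\,120}=\zeta^2(q-1),\\
R_{10,\,20120}&=(q-1)R_{10,\,0120}=\zeta(q-1)R_{10,\,120}=\zeta(q-1)^2.\qedhere
\end{align*}
\end{proof}

\begin{exa}\label{notlower}
Let $W\in\TT$ be of type $\widetilde A_3$, with generators $s_0,s_1,s_2,s_3$ in cyclic order, and let $H=\{s_1,s_2\}$. Take $u=12130$ and $v=12301230$. Then
\[
[u,v]^H=\{u,\ 201230,\ 120130,\ 2301230,\ 1201230,\ v\}.
\]
One obtains this from $[10,01230]^H=\{10,130,1230,0130,01230\}$ by applying Lemma~\ref{lift}(i) to $\lambda_{s_3}$, $\lambda_{s_2}$, $\lambda_{s_1}$ in turn. The interval $[u,v]^H$ is a product of two chains with $2$ and $3$ elements, and so is $[e,103]^H$. Nevertheless,
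\[
R^{H,x}_{u,v}=R^{H,x}_{10,\,01230}=\zeta R^{H,x}_{0,\,230}=\zeta^2(q-1)
\qquad\text{and}\qquad R^{H,x}_{e,\,103}=\zeta(q-1)^2 .
\]
\end{exa}

Our results leave two questions open.

\begin{probl}
Does Corollary~\ref{invariance} extend to arbitrary intervals $[u,v]^H$ in the \emph{finite} simply laced groups? For $W\notin\TT$, which intervals satisfying condition (2) of Theorem~\ref{dircon} are dircons?
\end{probl}

\end{document}
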